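# The Brian–Miller condensation theorems beyond $\aleph_\omega$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brian and Miller classified the perfect completely ultrametrizable spaces of size $\mathfrak c$ up to mutual condensation, assuming that the types are linearly ordered and $\mathfrak c<\aleph_\omega$. We extend this to every value of $\mathfrak c$. They also proved that, for $\kappa<\aleph_\omega$, the space $\kappa^\omega$ condenses onto $\omega^\omega$ if and only if $\omega^\omega$ has a partition into $\kappa$ Borel sets. We determine how these two properties can be related at all cardinals when $0^\dagger$ does not exist. In particular, the equivalence can fail at $\aleph_\omega$. Using large cardinals, we show that it can fail at $\aleph_{\omega+1}$, and that the reals can have a Borel partition of size $\aleph_\omega$ but none of size $\aleph_{\omega+1}$. These results answer a question of Brian and Miller and four questions of Brian.

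## 1. Introduction

Cardinals carry the discrete topology. Put $C=2^\omega$ and $\mathcal N=\omega^\omega$. We write $X\to Y$ if $X$ *condenses* onto $Y$, that is, if there is a continuous bijection from $X$ onto $Y$. Two spaces are *similar* if each condenses onto the other. A *PCU space* is a perfect completely ultrametrizable space of size $\mathfrak c$. We order similarity types by placing $X$ above $Y$ when $X\to Y$. Pieces of partitions are nonempty. Define

$$\mathrm{sp}=\{\kappa>\aleph_0:\mathcal N\text{ has a partition into }\kappa\text{ Borel sets}\},\qquad \mathrm{cond}=\{\kappa>\aleph_0:\kappa^\omega\to\mathcal N\}.$$

### Previous results

Brian and Miller [BM] partitioned $\omega_n^\omega$ into $\aleph_n$ copies of $\mathcal N$ and deduced two theorems.

* The sets sp and cond agree below $\aleph_\omega$ [BM, Theorem 3.9].
* If $\mathfrak c=\aleph_n$, the PCU types are linearly ordered if and only if (H1) below holds, and then there are $n+3$ types [BM, Theorem 4.3]. They left open whether the types can be linearly ordered when $\mathfrak c>\aleph_\omega$.

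In ZFC we have $\mathrm{sp}\subseteq\mathrm{cond}\subseteq[\aleph_1,\mathfrak c]$ and $\aleph_1,\mathfrak c\in\mathrm{sp}$, and sp is closed under singular limits (see [B3, B4]).

Brian extended the partition theorem assuming that $0^\dagger$ does not exist ([B2], [B4, Corollary 4.5]). For uncountable $\kappa$, the least size of a partition of $\kappa^\omega$ into Polish spaces is then $\kappa$ if $\operatorname{cf}\kappa>\omega$, and $\kappa^+$ otherwise. Under the same assumption it follows [B4, Section 4] that:

* **(R1)** if $\kappa\in\mathrm{cond}$ and $\operatorname{cf}\kappa>\omega$, then $\kappa\in\mathrm{sp}$;
* **(R2)** if $\kappa\in\mathrm{cond}$ and $\operatorname{cf}\kappa=\omega$, then $\kappa^+\in\mathrm{sp}$.

Prescribed partition spectra were forced by Brian [B3] and, with no bound on their size, by Fischer and Schembecker [FS]. These results do not separate sp from cond.

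Brian asked whether a singular cardinal of countable cofinality, in particular $\aleph_\omega$, can belong to $\mathrm{cond}\setminus\mathrm{sp}$ [B4, Questions 4.8 and 4.9]. He also asked whether such a cardinal can belong to sp while its successor does not [B4, Questions 3.4 and 3.5]. He states these questions for $\mathbb R$. Our answers apply because $\mathcal N\to\mathbb R$ and the two spaces are Borel isomorphic.

### New results

**Theorem A (ZFC).** *The following are equivalent, whatever the value of $\mathfrak c$.*

1. *The PCU types are linearly ordered.*
2. *The PCU types are well ordered.*
3. *Both of the following hold.*
   * **(H1)** *For every uncountable $\kappa\le\mathfrak c$, the space $C$ has a partition into $\kappa$ closed sets.*
   * **(H2)** *For every uncountable $\lambda<\mathfrak c$ of countable cofinality, $\lambda^\omega$ has a partition into at most $\lambda^+$ Polish spaces.*

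*When they hold, every PCU space condenses onto every PCU space of smaller weight, and the types of weight $\kappa\le\mathfrak c$ have order type*

$$3\ \text{ if }\kappa=\aleph_0,\qquad 1\ \text{ if }\operatorname{cf}\kappa>\omega,\qquad \omega_1+3\ \text{ if }\kappa>\operatorname{cf}\kappa=\omega.$$

By Brian's theorem, (H2) holds if $0^\dagger$ does not exist. By [BM, Theorem 3.11], (H1) can be forced over the constructible universe with any possible value of $\mathfrak c$. So **the types can be well ordered with any possible value of $\mathfrak c$**. This answers the question of Brian and Miller.

The next theorem shows that the restrictions on the pair (sp, cond) listed above are the only ones.

**Theorem B.** *Assume GCH. Let $\theta$ be a cardinal of uncountable cofinality, and let $S\subseteq K$ be sets of cardinals in $[\aleph_1,\theta]$ such that:*

* *$\aleph_1,\theta\in S$, and $S$ is closed under singular limits;*
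* *if $\kappa\in K$ and $\operatorname{cf}\kappa>\omega$, then $\kappa\in S$;*
* *if $\kappa\in K$ and $\operatorname{cf}\kappa=\omega$, then $\kappa^+\in S$.*

*Then some ccc extension satisfies $\mathfrak c=\theta$, $\mathrm{sp}=S$ and $\mathrm{cond}=K$.*

For example, $\mathrm{sp}=\{\aleph_1,\aleph_{\omega+1}\}$ is consistent both with $\aleph_\omega\in\mathrm{cond}$ and with $\aleph_\omega\notin\mathrm{cond}$. Thus the bound $\aleph_\omega$ in [BM, Theorem 3.9] is sharp, and sp does not even determine cond. This settles Questions 4.8 and 4.9 of [B4] without large cardinals.

**Theorem C.** *Assume CH and $\theta=\aleph_\omega^{\aleph_0}>\aleph_{\omega+1}$. Each of the following holds in some ccc extension with $\mathfrak c=\theta$.*

1. *$\mathrm{sp}=\{\aleph_1,\mathfrak c\}$ and $\mathrm{cond}=\{\aleph_1\}\cup[\aleph_\omega,\mathfrak c]$.*
2. *$\mathrm{sp}=\{\aleph_1,\aleph_\omega,\mathfrak c\}$.*

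The hypothesis is consistent relative to large cardinals [Ma, Gi]. So both (R1) and (R2) can fail, and part 2 answers Questions 3.4 and 3.5 of [B4] affirmatively.

Our forcing is a variant of almost disjoint coding, with finite conditions in the style of Hechler [He]. The coding is repeated $\omega_1$ times, as in Harrington [Ha] and Miller [Mi]. We use isomorphisms between complete subforcings, as in [SS, FS]. The main new ingredients are the labelled index tree, Lemma 4.2, and the rank argument of Section 6.

## 2. Proof of Theorem A

In this section *complete* means completely ultrametrizable, and $w$ denotes weight. We use these standard facts:

* $G_\delta$ subspaces of complete spaces are complete.
* A complete space of weight at most $\kappa$ embeds as a closed subspace of $\kappa^\omega$.
* Every open cover of a complete space is refined by a clopen partition.
* Continuous surjections between metrizable spaces do not raise weight.
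* Every nonempty perfect complete space of weight at most $\mathfrak c$ is PCU.

Considering the partitions into balls of radius $2^{-n}$ also gives the following.

$(*)$ Let $F$ be a subspace of a complete space $X$. If $w(F)>\nu\ge\aleph_0$, some clopen partition of $X$ has more than $\nu$ pieces meeting $F$. If $\operatorname{cf}w(F)>\omega$, some clopen partition has $w(F)$ pieces meeting $F$.

The implication (2)⇒(1) is trivial. Assume (1), and let $\kappa,\lambda$ be as in (H1) and (H2). Comparing weights gives $\kappa\times C\to C$ and $\lambda^+\times C\to\lambda^\omega$. These yield (H1) and (H2).

For the rest of the section assume (H1) and (H2). We quote three results.

* **(F1)** There are exactly three separable PCU types, and they are linearly ordered [B1, Theorem 3.9].
* **(F2)** Under (H1), both $C$ and $\mathcal N$ have partitions into $\kappa$ Cantor sets for every uncountable $\kappa\le\mathfrak c$ [BM, Lemma 4.1].
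* **(F3)** Under (H1), every PCU space condenses onto $C$ ([B1, Theorem 5.1] together with (F2)).

For uncountable $\kappa$, call a PCU space of weight $\kappa$ *$\kappa$-thick* if it has a nonempty closed subset $F$ all of whose nonempty relatively open subsets have weight $\kappa$. For example, $\kappa^\omega$ is $\kappa$-thick when $\kappa\le\mathfrak c$.

**Lemma 2.1.** *A $\kappa$-thick space $X$ condenses onto every PCU space $Y$ of weight at most $\kappa$.*

*Proof.* Fix complete ultrametrics on $X$ and $Y$, and let $\varepsilon>0$.

Some clopen partition of $X$ has $\kappa$ pieces meeting $F$. If $\operatorname{cf}\kappa>\omega$, this is $(*)$. Otherwise, first obtain infinitely many pieces meeting $F$. Then use $(*)$ to split the $n$th of them so that more than $\kappa_n$ pieces meet $F$, where $\kappa_n\nearrow\kappa$. Refine the partition to have mesh at most $\varepsilon$. Exactly $\kappa$ of its pieces are $\kappa$-thick.

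Partition $Y$ into balls of radius $\varepsilon$. From one ball remove a Cantor set that is properly contained in it, and split this Cantor set into $\kappa$ Cantor sets. This partitions $Y$ into $\kappa$ PCU subspaces of diameter at most $\varepsilon$, of which $\kappa$ are Cantor sets.

Match the pieces of $X$ bijectively with those of $Y$, so that each piece of $X$ that is not $\kappa$-thick is matched with a Cantor set. On each such piece use (F3) and stop. On each remaining pair $(X',Y')$ repeat the construction with $\varepsilon/2$. When doing so, keep the metric of $X$, and give $Y'$ a complete compatible ultrametric that dominates its previous one. The maximum of the previous metric and any complete compatible ultrametric will do.

Each point of either space lies in a stopped piece or determines an infinite decreasing chain of matched pairs $(X_n,Y_n)$. For any such chain, $\bigcap_n X_n$ is a singleton. So is $\bigcap_n Y_n$, because a sequence of points $y_n\in Y_n$ is eventually Cauchy in the complete metric of each $Y_m$. Map the first point to the second.

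We obtain a bijection that maps every piece onto its partner. It is continuous on the stopped pieces, which are open. It is continuous elsewhere because the $X_n$ are open and $\operatorname{diam}Y_n\to0$. ∎

**Lemma 2.2.** *Let $\kappa\le\mathfrak c$ and $\operatorname{cf}\kappa>\omega$. Then $\kappa^\omega$ has a partition into $\kappa$ Cantor sets. Moreover, $X\to Y$ for all PCU spaces with $w(X)\ge\kappa\ge w(Y)$.*

*Proof.* We first show by induction, following [BM, Theorem 3.5], that $\kappa^\omega$ has a partition into at most $\kappa$ Polish spaces. For $0<\beta<\kappa$, the space $\beta^\omega$ has a partition into at most $\kappa$ Polish spaces. This is trivial for countable $\beta$, and otherwise follows from the induction hypothesis or (H2). The sets $\beta^\omega\setminus\bigcup_{\gamma<\beta}\gamma^\omega$ are disjoint and cover $\kappa^\omega$. Each is $G_\delta$ in $\beta^\omega$, being empty when $\operatorname{cf}\beta>\omega$. Intersecting it with the Polish pieces of $\beta^\omega$ completes the induction.

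Now multiply every piece by $\mathcal N$. This partitions $\kappa^\omega\times\mathcal N\cong\kappa^\omega$ into at most $\kappa$ copies of $\mathcal N$, and (F2) gives the first assertion.

By $(*)$, after merging pieces if necessary, $X$ has a clopen partition of size $\kappa$. By (F3), the first assertion and Lemma 2.1, we get $X\to\kappa\times C\to\kappa^\omega\to Y$. ∎

So there is one type of each weight of uncountable cofinality. Taking $\kappa=w(Y)^+$ shows that $w(X)>w(Y)$ implies $X\to Y$.

It remains to treat an uncountable weight $\lambda<\mathfrak c$ of countable cofinality. Fix infinite cardinals $\lambda_n\nearrow\lambda$.

**Lemma 2.3.** *If a PCU space $Y$ of weight $\lambda$ is not $\lambda$-thick, then $\lambda\times C\to Y$.*

*Proof.* Every nonempty closed subset of $Y$ has a nonempty relatively open subset of weight less than $\lambda$. As in [B2, Theorem 4.1], remove such sets transfinitely, taking each to be the trace of a member of a fixed base of size $\lambda$. No member of the base is used twice. So $Y$ is partitioned into at most $\lambda$ complete spaces of weight less than $\lambda$.

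Each of these embeds as a closed subspace of $\kappa^\omega$ for some uncountable successor $\kappa<\lambda$. By Lemma 2.2, $Y$ has a partition into at most $\lambda$ compact sets. By the Cantor–Bendixson theorem, $Y$ is the disjoint union of at most $\lambda$ Cantor sets and a set $D$ with $|D|\le\lambda$.

The space $C$ has a partition into $\lambda$ Cantor sets such that every nonempty open set contains $\lambda$ pieces. Indeed, choose disjoint nowhere dense Cantor sets, one inside each basic open set. The complement of their union is homeomorphic to $\mathcal N$. Apply (F2) to this complement and to each chosen set.

Refine every Cantor piece of $Y$ in this way. A nonempty open subset of $Y$ has size $\mathfrak c>|D|$, so it now contains $\lambda$ pieces. By a recursion of length at most $\lambda$, choose distinct pieces $C_{d,n}$, for $d\in D$ and $n<\omega$, with $C_{d,n}$ inside the ball of radius $2^{-n}$ about $d$. Each set $\{d\}\cup\bigcup_n C_{d,n}$ is a Cantor set. After these mergers, $Y$ is partitioned into at most $\lambda$ Cantor sets. Splitting one of them gives exactly $\lambda$. ∎

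By Lemma 2.1, the $\lambda$-thick spaces form the top type of weight $\lambda$, the type of $\lambda^\omega$. The other spaces of weight $\lambda$ that have a clopen partition of size $\lambda$ are similar to $\lambda\times C$, by (F3) and Lemma 2.3. These two types differ, because $\lambda^\omega$ is not a union of $\lambda$ separable subspaces [BM, proof of Theorem 3.7].

Call the remaining PCU spaces of weight $\lambda$ *narrow*. They have no clopen partition of size $\lambda$, so they lie strictly below $\lambda\times C$. For narrow $X$ put

$$\ker X=\{x\in X:\text{every neighbourhood of }x\text{ has weight }\lambda\}.$$

**Lemma 2.4.** *The kernels of narrow spaces are, up to homeomorphism, exactly the nonempty compact ultrametrizable spaces. For narrow $X$ and $Y$, we have $X\to Y$ if and only if $\ker Y$ embeds in $\ker X$.*

*Proof.* No clopen partition of a narrow space $X$ has distinct pieces $O_n$ with $w(O_n)>\lambda_n$ for all $n$. Otherwise $(*)$ would refine it to a partition of size $\lambda$. Hence only finitely many balls of each radius meet the closed set $\ker X$, which is therefore compact.

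A clopen set disjoint from $\ker X$ has a clopen partition into sets of weight less than $\lambda$. There are fewer than $\lambda$ pieces, and their weights are bounded below $\lambda$. So the clopen set has weight less than $\lambda$. In particular, $\ker X\ne\emptyset$.

Conversely, let $H$ be nonempty, compact and ultrametrizable. Let $(d_n)$ list a dense subset of $H$, with each term repeated infinitely often. Put $J_n=\lambda_n\times C$. Let $J$ be the sum of the $J_n$ together with a point $\infty$ whose basic neighbourhoods omit finitely many $J_n$. The closed subspace

$$(H\times\{\infty\})\cup\bigcup_n(\{d_n\}\times J_n)$$

of $H\times J$ is PCU of weight $\lambda$. In any clopen partition of it, finitely many pieces cover $H\times\{\infty\}$ and all but finitely many of the sets $\{d_n\}\times J_n$. So it is narrow, and its kernel is $H\times\{\infty\}$.

Now let $f$ condense $X$ onto $Y$, and let $y\notin f[\ker X]$. Some clopen neighbourhood of $y$ misses $f[\ker X]$. Its preimage has weight less than $\lambda$, so $y\notin\ker Y$. Thus $\ker Y\subseteq f[\ker X]\cong\ker X$.

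Finally, let $h:H\to\ker Y$ be a homeomorphism, where $H\subseteq\ker X$. Use ultrametrics bounded by 1. The set $X_n=\{x:d(x,H)\le2^{-n}\}$ is a finite disjoint union of closed balls $B$ of radius $2^{-n}$ centred in $H$. List all the nonempty sets $B\setminus X_{n+1}$, over all $n$, as $O_m$ ($m<\omega$). They are clopen and partition $X\setminus H$, and there are $x_m\in H$ with $\operatorname{diam}(O_m\cup\{x_m\})\to0$. In the same way obtain sets $V_k$ partitioning $Y\setminus\ker Y$ and points $y_k\in\ker Y$. Each $V_k$ has weight less than $\lambda$.

Let $O$ be a neighbourhood of a point of $H$, and let $m_0<\omega$. Some smaller neighbourhood is covered by $H$ and the sets $O_m\subseteq O$ with $m\ge m_0$. It has weight $\lambda$, so the weights of these $O_m$ have supremum $\lambda$. Likewise, every neighbourhood of a point of $\ker Y$ contains infinitely many $V_k$.

We can therefore choose distinct $a(k)$ such that $w(O_{a(k)})>w(V_k)$ and $O_{a(k)}$ lies within $2^{-k}$ of $h^{-1}(y_k)$. For $m\notin\operatorname{ran}a$, choose distinct $b(m)$ such that $V_{b(m)}$ lies within $2^{-m}$ of $h(x_m)$, and choose a Cantor set $Q_m\subsetneq V_{b(m)}$.

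Define a bijection $f:X\to Y$ extending $h$ as follows. For $m\notin\operatorname{ran}a$, condense $O_m$ onto $Q_m$ by (F3). Condense $O_{a(k)}$ onto $V_k\setminus\bigcup_m Q_m$ by Lemma 2.2. This target is nonempty and open, since at most one $Q_m$ is removed from $V_k$.

The map $f$ is continuous off $H$. Put $x'_{a(k)}=h^{-1}(y_k)$, and $x'_m=x_m$ for the other $m$. Both $\operatorname{diam}(O_m\cup\{x'_m\})$ and $\operatorname{diam}(f[O_m]\cup\{h(x'_m)\})$ tend to 0. A sequence converging to a point of $H$ visits each $O_m$ only finitely often. Hence $f$ is continuous at the points of $H$ too. ∎

By the Mazurkiewicz–Sierpiński theorem, embeddability orders the nonempty countable compact metrizable spaces lexicographically, by Cantor–Bendixson rank and then by the size of the last nonempty derivative. This order has type $\omega_1$. The uncountable compact ultrametrizable spaces are all bi-embeddable with $C$ and lie above the countable ones.

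So the narrow types have order type $\omega_1+1$. They are followed by $\lambda\times C$ and then $\lambda^\omega$. Together with (F1) and Lemma 2.2, this proves Theorem A. ∎

## 3. The forcing

From now on the ground model $V$ satisfies CH, and $\theta=\theta^{\aleph_0}$ is an uncountable cardinal.

Trees are rooted, and each node has finitely many predecessors. A *subtree* is a nonempty subset closed under predecessors. The *cone* of a node consists of the node and its descendants.

Let $L$ be a tree of size at most $\theta$. We enlarge it to a tree $T$ with a labelling $\ell:T\to\omega_1+1$. The nodes of $L$ get label $\omega_1$. Recursively, give every node, old or new, $\theta$ new children of label $j$ for each $j<\omega_1$. Then $|T|=\theta$.

Let $\Sigma$ be the topological sum of the spaces $\mathcal N^k$ for $k\ge1$. For $z\in\Sigma$, let $z|n$ be the finite array obtained by restricting each coordinate to $n$. Let $\Omega$ be the countable set of all such arrays, together with an extra symbol $*$.

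A condition $p\in\mathbb P$ consists of:

* an integer $n_p$, a finite subtree $D_p\subseteq T$ and a finite set $J_p\subseteq\omega_1$;
* sequences $c^p_t\in\omega^{n_p}$ for $t\in D_p$, and $g^p_i\in\Omega^{n_p}$ for $i\in J_p$.

Write $z^p_t=(c^p_s)_{s\le t}$, listed from the root. We put $q\le p$ if all the data of $q$ extend those of $p$ and

$$g^q_i(n)\ne z^q_t|(n+1)\quad\text{whenever } i\in J_p,\ t\in D_p,\ i<\ell(t),\ n_p\le n<n_q.\tag{1}$$

For a subtree $A$ and $j\le\omega_1$, let $\mathbb P_{A,j}=\{p:D_p\subseteq A,\ J_p\subseteq j\}$, and let $\mathbb P_A=\mathbb P_{A,\omega_1}$. The restriction $p|(A,j)$ deletes the coordinates outside $A$ and $j$. Restriction preserves the order.

**Lemma 3.1.** *The forcing $\mathbb P$ is ccc. If $q\in\mathbb P_{A,j}$ extends $p|(A,j)$, then $q$ is compatible with $p$. Hence $\mathbb P_{A,j}$ is a complete subforcing of $\mathbb P$.*

*Proof.* If two conditions have the same length and agree on their common coordinates, their union extends both. So the $\Delta$-system lemma gives the ccc.

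For the second assertion, add the missing coordinates of $p$ to $q$ and lengthen them to $n_q$ as follows. For $t\in D_p\setminus A$, use integers larger than every integer occurring in the arrays $g^q_i(n)$. For $i\in J_p\setminus j$, use $*$. The result extends $q$, since its length is $n_q$. It extends $p$, because every instance of (1) either follows from $q\le p|(A,j)$ or involves one of the new values. ∎

Let $G$ be generic. It gives pairwise distinct reals $c_t$ for $t\in T$, points $z_t=(c_s)_{s\le t}\in\Sigma$, and functions $g_i\in\Omega^\omega$. Counting nice names shows that $\mathfrak c=\theta$ in $V[G]$. Put $Z=\{z_t:t\in L\}$.

**Lemma 3.2.** *In $V[G]$, the set $\Sigma\setminus Z$ is a union of $\aleph_1$ Borel sets.*

*Proof.* Let $Z_i$ be the Borel set of all $z$ such that $g_i(n)\ne z|(n+1)$ for all but finitely many $n$. By (1), $Z\subseteq\bigcap_{i<\omega_1}Z_i$. We show that equality holds.

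Let $x\in\Sigma\setminus Z$. It equals $z_t$ for at most one $t$, and any such $t$ has a countable label. So for some $i<\omega_1$, the point $x$ has a $\mathbb P_{T,i}$-name $\dot x$, and some $p_1\in G$ forces $\dot x\ne z_t$ whenever $\ell(t)>i$.

Let $p\le p_1$ with $i\in J_p$, and let $m<\omega$. Find $p'\le p$, an integer $n$ with $\max(m,n_p)\le n<n_{p'}$, and an array $u$ such that:

* $p'\Vdash\dot x|(n+1)=u$;
* $u\ne z^{p'}_t|(n+1)$ for every $t\in D_p$ with $\ell(t)>i$.

By Lemma 3.1, $q=p'|(T,i)$ also forces $\dot x|(n+1)=u$. Amalgamate $q$ and $p$ as in that lemma, but put $u$ instead of $*$ at $g_i(n)$. The result still extends both. By density, $x\notin Z_i$. ∎

To *attach* a tree to a node means to make its root a new child of that node. For uncountable $\kappa\le\theta$ we define two trees.

* $F_\kappa$ consists of a root with $\kappa$ children.
* $U_\kappa$ is obtained from $\kappa^{<\omega}$, called its *core*, by attaching to each core node $\theta$ copies of $\theta^{\le n}$ for each $n<\omega$.

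The attached trees have finite height, so every infinite branch of $U_\kappa$ lies in the core.

**Lemma 3.3.** *If the cone in $L$ of some node $t$ is $F_\kappa$, then $\kappa\in\mathrm{sp}$ in $V[G]$. If it is $U_\kappa$, then $\kappa\in\mathrm{cond}$ in $V[G]$.*

*Proof.* A union of $\aleph_1$ Borel sets is a disjoint union of at most $\aleph_1$ Borel sets.

In the first case, the set $\{y\in\mathcal N:z_t{}^\frown y\in Z\}$ has size $\kappa$, and its complement is such a union by Lemma 3.2. Splitting the set into singletons gives a Borel partition of size $\kappa$.

In the second case, let $X$ consist of those $x\in\mathcal N^\omega$ that extend $z_t$ and have all nonempty finite initial segments in $Z$. Since the $c_s$ are distinct, these are exactly the sequences $(c_s)_{s\in b}$, where $b$ is an infinite branch of $L$ through $t$. So $\kappa^\omega\to X$.

By Lemma 3.2, the complement of $X$ is a disjoint union of at most $\aleph_1$ Borel sets. Each is a continuous injective image of a closed subset of $\mathcal N$ [Ke, 13.7]. Thus $Y\to\mathcal N^\omega\cong\mathcal N$, where $Y$ is the sum of $\kappa^\omega$ and at most $\aleph_1$ closed subsets of $\mathcal N$. It follows that $Y^\omega\to\mathcal N$.

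The space $Y^\omega$ is completely ultrametrizable of weight $\kappa$, and each of its nonempty clopen subsets has a clopen partition of size $\kappa$. These properties characterize $\kappa^\omega$ [St]. ∎

## 4. Small subcovers

### Transfer

A *$j$-embedding* of a labelled tree into $T$ is an injection that preserves the root, the parent function and the truncated labels $\min(\ell(t),j)$. An *embedding* is an $\omega_1$-embedding. By (1), a $j$-embedding $\pi$ of a subtree $A$ induces an isomorphism $\mathbb P_{A,j}\to\mathbb P_{\pi[A],j}$. We also write $\pi$ for this isomorphism and for its action on names.

Names for reals are taken to be nice names. By the ccc, each is a $\mathbb P_{A,j}$-name for some countable $A$ and some $j<\omega_1$. Code analytic subsets of $\mathcal N$ by trees on $\omega\times\omega$, and write $B(b)$ for the set coded by $b$. Absoluteness of analytic statements and Lemma 3.1 give the following.

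**(T)** Let $\dot x,\dot b$ be $\mathbb P_{A,j}$-names, and let $\psi(\dot x,\dot b)$ be "$\dot x\in B(\dot b)$" or its negation. If $q\Vdash\psi(\dot x,\dot b)$, then $q|(A,j)$ forces it too. If moreover $q\in\mathbb P_{A,j}$ and $\pi$ is a $j$-embedding of $A$, then $\pi q\Vdash\psi(\pi\dot x,\pi\dot b)$.

A *cover name* consists of a condition $p_0$ and, for each $\eta$ in an index set $I$, a countable subtree $A_\eta\supseteq D_{p_0}$ and a $\mathbb P_{A_\eta}$-name $\dot b_\eta$. We require $p_0$ to force that the sets $B_\eta=B(\dot b_\eta)$ cover $\mathcal N$. The cover name is *disjoint* if $p_0$ also forces them to be pairwise disjoint. Put $E=\bigcup_\eta A_\eta$.

A ground model set $W\subseteq I$ *covers* a subtree $A$ if $p_0$ forces every real of $V[G\cap\mathbb P_A]$ into $\bigcup_{\eta\in W}B_\eta$. Call $W$ a *subcover* if it covers every countable subtree. Equivalently, $p_0\Vdash\bigcup_{\eta\in W}B_\eta=\mathcal N$.

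**(C1)** Every countable subtree $A$ is covered by some $W$ of size at most $\aleph_1$.

Indeed, by CH there are $\aleph_1$ nice $\mathbb P_A$-names for reals. By the ccc, countably many indices suffice for each name.

**(C2)** Let $R$ be a subtree containing $D_{p_0}$ and all $A_\eta$ with $\eta\in W$. Let $\pi$ be an embedding of $A$ that fixes $A\cap R$ pointwise and sends $A\setminus R$ outside $R$. Then $W$ covers $A$ if and only if it covers $\pi[A]$.

Indeed, $\pi\cup\mathrm{id}_R$ is an embedding. It fixes $p_0$ and the names $\dot b_\eta$ for $\eta\in W$, and it carries $\mathbb P_A$ onto $\mathbb P_{\pi[A]}$. Now apply absoluteness.

### Reflection

Fix a cover name and a large regular $\chi$. A model $M\prec H(\chi)$ is *suitable* if $M^\omega\subseteq M$ and $M$ has as elements the cover name and all the data defining $T$ and $\mathbb P$. Then $\omega_1\subseteq M$, the set $T\cap M$ is a subtree, and $A_\eta\subseteq M$ for $\eta\in I\cap M$.

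Fix a suitable $M$. A countable subtree $A$ is *free* if some embedding of $A$ fixes $A\cap M$ pointwise and sends $A\setminus M$ outside $E$.

**Lemma 4.1.** *The set $I\cap M$ covers every free subtree $A$.*

*Proof.* Put $r=A\cap M$. Choose a labelled tree $\hat A$ whose nodes are integers, and an isomorphism $\varphi:\hat A\to A$. Let $\hat r=\varphi^{-1}[r]$. By countable closure, $\hat A$ and $\varphi|\hat r$ belong to $M$.

By freeness and elementarity, some embedding $\varphi'\in M$ of $\hat A$ agrees with $\varphi$ on $\hat r$ and sends all other nodes outside $E$. By (C1), some $W\in M$ of size at most $\aleph_1$ covers $\varphi'[\hat A]$. Then $W\subseteq M$.

The subtree $R=r\cup D_{p_0}\cup\bigcup_{\eta\in W}A_\eta$ is contained both in $M$ and in $r\cup E$. So (C2) applies to $\varphi'\varphi^{-1}$, and $W$ covers $A$. ∎

For disjoint covers, finite intersections with the sets $A_\eta$ can be tolerated.

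**Lemma 4.2.** *Suppose that the cover name is disjoint, and that every countable subtree with finitely many nodes in $L\setminus M$ is free. Let $A$ be a countable subtree, and put $r=A\cap M$. Suppose that some embedding $\pi$ of $A$ fixes $r$ pointwise, and that $\pi[A\setminus r]$ misses $M$ and has finite intersection with every $A_\eta$. Then $I\cap M$ covers $A$.*

*Proof.* By (C2) with $R=T\cap M$, we may replace $A$ by $\pi[A]$. So assume that every set $(A\setminus r)\cap A_\eta$ is finite.

If the conclusion fails, there are a $\mathbb P_A$-name $\dot x$, an index $\eta\notin M$ and $q\le p_0$ such that $q\Vdash\dot x\in B_\eta$. Choose $j<\omega_1$ above all the indices $i<\omega_1$ that occur in $q$, $\dot x$ and $\dot b_\eta$. By (T), we may assume $q\in\mathbb P_{A\cup A_\eta,j}$.

Define a $j$-embedding $\sigma$ of $A\cup A_\eta$ that fixes $r\cup A_\eta$ pointwise and sends every other node $t$ to a node with the countable label $\min(\ell(t),j)$. This can be done recursively, since every node has $\theta$ children of each countable label. Then $\sigma q\le p_0$, and (T) gives $\sigma q\Vdash\sigma\dot x\in B_\eta$.

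On the other hand, $\sigma[A]\cap(L\setminus M)$ is contained in the finite set $(A\setminus r)\cap A_\eta$. So $\sigma[A]$ is free. By Lemma 4.1, $p_0$ forces $\sigma\dot x$ into some $B_\xi$ with $\xi\in M$. This contradicts disjointness. ∎

The required embeddings will come from an almost disjointness argument.

**Lemma 4.3.** *Let $\aleph_1\le\lambda_0<\lambda_1<\cdots$ be cardinals with supremum $\lambda$. Let $\mathcal T$ be a tree with a countable set $e(s)$ assigned to each nonroot node $s$. Suppose that, for each node of height $n$ and each set $X$ of size less than $\lambda_n$, the node has a child $s$ with $e(s)\cap X=\emptyset$.*

*Let $\mathcal A$ be a family of fewer than $\lambda^{\aleph_0}$ countable sets. Then $\mathcal T$ has an infinite branch along which each member of $\mathcal A$ meets only finitely many of the sets $e(s)$.*

*Proof.* Choose nodes $s_u$, for $u\in\bigcup_n\prod_{k<n}\lambda_k$, so that $s_\emptyset$ is the root, $s_{u^\frown\alpha}$ is a child of $s_u$, and the sets $e(s_u)$ are disjoint for distinct $u$. This can be done level by level. There are $\lambda_n$ choices to make on level $n+1$, and before each choice fewer than $\lambda_n$ points have been used.

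A countable set meets $e(s_u)$ for only countably many $u$. So there are at most $2^{\aleph_0}=\aleph_1$ sequences $y\in\prod_n\lambda_n$ for which it meets infinitely many $e(s_{y|n})$. Since $|\prod_n\lambda_n|=\lambda^{\aleph_0}>|\mathcal A|\cdot\aleph_1$, some $y$ works for all members of $\mathcal A$. ∎

## 5. Proofs of Theorems B and C(1)

Let $S$ and $S'$ be sets of uncountable cardinals at most $\theta$. Form $L(S,S')$ by attaching to a root $\theta$ copies of $F_\kappa$ for each $\kappa\in S$, and $\theta$ copies of $U_\kappa$ for each $\kappa\in S'$. By Lemma 3.3, the resulting forcing makes $S\subseteq\mathrm{sp}$ and $S'\subseteq\mathrm{cond}$.

Two nodes of $T$ are *twins* if they have the same parent and isomorphic labelled cones. When $L=L(S,S')$, call a node *exceptional of type $\kappa$* if it is a leaf of one of the attached copies of $F_\kappa$, or a core node of one of the attached copies of $U_\kappa$ other than the root of that copy. Such a node has at least $\kappa$ twins. Every other nonroot node of $T$ has $\theta$ twins.

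A *boundary node* is a node outside $M$ whose parent is in $M$.

**Proposition 5.1.** *Let $M$ be suitable for a cover name, and suppose $|E|,|M|\le\mu<\theta$. Then $I\cap M$ is a subcover in each of the following cases.*

**(a)** *$L$ is arbitrary, and every boundary node has more than $\mu$ twins.*

**(b)** *$L=L(S,S')$, the cover name is disjoint, and $|I|\le\mu$. Moreover, there is a cardinal $\lambda$ of countable cofinality with $|M|<\lambda$ and $\mu<\lambda^{\aleph_0}$, such that every exceptional boundary node of type at most $\mu$ is a core node of type at least $\lambda$.*

*Proof.* Let $A$ be a countable subtree. For a boundary node $t\in A$, let $A^t$ be the intersection of $A$ with the cone of $t$. These sets partition $A\setminus M$.

Call a boundary node $t$ *easy* if it has more than $\mu$ twins, and *hard* otherwise. For easy $t$, move $A^t$ by a cone isomorphism into the cone of a twin outside $E\cup M$. Use distinct twins for distinct $t$. Since $E$ and $T\cap M$ are subtrees, the images miss $E\cup M$. In case (a) this shows that $A$ is free, and Lemma 4.1 applies.

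In case (b), every hard node is an exceptional core node of type at least $\lambda$. We verify the hypotheses of Lemma 4.2.

First suppose that $A\cap(L\setminus M)$ is finite. For hard $t$, the finite tree $A^t\cap L$ embeds in $\theta^{\le n}$ for some $n$. The parent of $t$ is a core node, so it has $\theta$ attached copies of that tree. Embed $A^t\cap L$ in an unused copy whose root is outside $E\cup M$. The other nodes of $A^t$ have countable labels, so the embedding extends to them. Together with the moves of the easy parts, this shows that $A$ is free.

Now let $A$ be arbitrary. Let $\pi_0$ fix $A\cap M$ and move the easy parts as above. List the nodes of the hard parts as $t_0,t_1,\dots$, with parents before children. Each $t_n$ has at least $\lambda$ twins.

Consider the tree of embeddings that extend $\pi_0$ to a finite initial segment of this list, and that send each $t_k$ to a node outside $M$ with an isomorphic labelled cone. At every step there are at least $\lambda$ possible next values. Indeed, the image of the parent has at least $\lambda$ children with the required cone, and fewer than $\lambda$ of them are in $M$ or already used.

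If the list is finite, take any full extension. Otherwise apply Lemma 4.3, with $e(s)$ the singleton of the latest value and $\mathcal A=\{A_\eta:\eta\in I\}$. Either way we obtain the embedding required in Lemma 4.2. ∎

**Lemma 5.2.** *Let $\mu$ be uncountable. If $p_0\Vdash\mu\in\mathrm{cond}$, there is a cover name with $|E|\le\mu$ and no subcover of size less than $\mu$. If $p_0\Vdash\mu\in\mathrm{sp}$, there is a disjoint such cover name with $I=\mu$.*

*Proof.* For the second assertion, take names for codes of the pieces of a partition.

For the first, let $p_0$ force that $\dot f$ condenses $\mu^\omega$ onto $\mathcal N$. For $s\in\mu^{<\omega}$, choose a nice name for

$$d_s=\{u\in\omega^{<\omega}:u\subseteq f(y)\text{ for all }y\in\mu^\omega\text{ extending }s\}.$$

Let it be a $\mathbb P_{A_s}$-name, where $A_s\supseteq D_{p_0}$ is a countable subtree. Let $I$ be the set of countably infinite subsets of $\mu$ in $V$. For $a\in I$, continuity gives

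$$f[a^\omega]=\{x:\exists y\in a^\omega\ \forall n\ \forall u\in d_{y|n}\ (u\subseteq x)\}.$$

So this analytic set has a code with a $\mathbb P_{A_a}$-name, where $A_a=\bigcup_{s\in a^{<\omega}}A_s$. By the ccc these sets cover $\mathcal N$, and clearly $|E|\le\mu$. If $W\subseteq I$ has size less than $\mu$, then $\bigcup W\ne\mu$. Since $f$ is injective, $W$ is not a subcover. ∎

**Proof of Theorem B.** GCH gives $\theta^{\aleph_0}=\theta$. Force with $L=L(S,K\setminus S)$. Then $\mathfrak c=\theta$, $S\subseteq\mathrm{sp}$ and $K\subseteq\mathrm{cond}$. Fix a cardinal $\mu\notin S$ with $\aleph_1<\mu<\theta$.

We claim that every cover name has a suitable $M$ with $|M|<\mu$ such that $\kappa\subseteq M$ for all $\kappa\in K\cap M\cap\mu$.

Let $\nu=\sup(K\cap\mu)$. Each $\kappa\in K\cap\mu$ either belongs to $S$ or has $\kappa^+\in S\cap\mu$. Hence $\nu=\sup(S\cap\mu)$. If $\operatorname{cf}\nu=\omega$, then $\nu\in S$ by closure under singular limits, and so $\nu^+\in S\cap\mu$, which is impossible. Thus $\nu^{\aleph_0}=\nu$.

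If $\nu<\mu$, take a suitable $M\supseteq\nu$ of size $\nu$. If $\nu=\mu$, then $\mu$ is a limit of members of $S$ but is not in $S$. So it is regular, and therefore inaccessible by GCH. The union of an elementary $\omega_1$-chain then gives a suitable $M$ of size less than $\mu$ with $M\cap\mu\in\mu$. This proves the claim.

For such an $M$, every exceptional boundary node has type $\kappa\ge\mu$. Indeed, the set of exceptional children of its parent belongs to $M$ and has size $\kappa\in K\cap M$. If $\kappa<\mu$, this set would be contained in $M$.

If $\mu\notin K$, all these types exceed $\mu$. Proposition 5.1(a) and Lemma 5.2 show that no condition forces $\mu\in\mathrm{cond}$. So $\mu\notin\mathrm{cond}$, and hence $\mu\notin\mathrm{sp}$.

If $\mu\in K\setminus S$, then $\operatorname{cf}\mu=\omega$, so $\mu<\mu^{\aleph_0}$. All exceptional nodes of type $\mu$ are core nodes. Proposition 5.1(b) with $\lambda=\mu$, together with Lemma 5.2, shows that $\mu\notin\mathrm{sp}$. ∎

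**Proof of Theorem C(1).** Let $S'$ be the set of cardinals in $[\aleph_\omega,\theta]$, and force with $L=L(\emptyset,S')$. Then $\mathfrak c=\theta$ and $S'\subseteq\mathrm{cond}$.

Let $\aleph_1<\mu<\theta$. By CH there are suitable models of size $\aleph_1$. Every exceptional node is a core node of type at least $\aleph_\omega$, and $\mu<\aleph_\omega^{\aleph_0}$. So Proposition 5.1(b) applies with $\lambda=\aleph_\omega$, and Lemma 5.2 gives $\mu\notin\mathrm{sp}$. Thus $\mathrm{sp}=\{\aleph_1,\theta\}$. Below $\aleph_\omega$, cond agrees with sp by [BM, Theorem 3.9]. ∎

## 6. Proof of Theorem C(2)

Put $\lambda=\aleph_\omega$, so that $\theta=\lambda^{\aleph_0}$. Force with $L=F_\lambda$. Then $\aleph_1,\lambda,\theta\in\mathrm{sp}$.

Every nonroot node has at least $\lambda$ twins. So Proposition 5.1(a), with $|M|=\aleph_1$, and Lemma 5.2 exclude all cardinals strictly between $\aleph_1$ and $\lambda$. By Lemma 5.2, the next proposition excludes those strictly between $\lambda$ and $\theta$, and completes the proof.

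**Proposition 6.1.** *Every cover name with $|I|<\theta$ has a subcover of size at most $\lambda$.*

*Proof.* By CH, choose suitable models $M_0\subseteq M_1\subseteq\cdots$ with $|M_n|=\aleph_{n+1}$ and $\omega_{n+1}\subseteq M_n$. Their union $M$ has size $\lambda$, and $L\subseteq M$. We show that $I\cap M$ is a subcover.

Suppose not. Then there are a countable subtree $A$, a $\mathbb P_A$-name $\dot x$ for a real, and $q\le p_0$ in $\mathbb P_A$ such that

$$q\Vdash\dot x\notin B_\eta\quad\text{for all }\eta\in I\cap M.\tag{2}$$

Choose a labelled tree $\hat A$ whose nodes are integers, and an isomorphism $\varphi:\hat A\to A$. Pull $q$ and $\dot x$ back along $\varphi$ to $\hat q$ and $\hat x$. Each embedding $\pi$ of $\hat A$ then gives a condition $\pi\hat q$ and a name $\pi\hat x$. Put

$$R_n=\varphi^{-1}[A\cap M_n],\qquad\rho_n=\varphi|R_n.$$

By countable closure, $\hat A$, $\hat q$, $\hat x$ and the sequence $(R_n)_{n<\omega}$ belong to $M_0$, and $\rho_n\in M_n$.

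Let $\rho\supseteq\rho_0$ be an embedding of $R_n$. Call the pair $(n,\rho)$ *evasive* if, for every $\eta\in I$ and every embedding $\pi\supseteq\rho$ of $\hat A$,

$$\pi[\hat A\setminus R_n]\cap A_\eta=\emptyset\quad\Longrightarrow\quad\pi\hat q\Vdash\pi\hat x\notin B_\eta.$$

*Step 1: each pair $(n,\rho_n)$ is evasive.* Otherwise, by elementarity, there is a counterexample $(\eta,\pi)\in M_n$. Since $A_\eta\subseteq M_n$, the set $\varphi[\hat A\setminus R_n]$ also misses $A_\eta$. Therefore $\pi\varphi^{-1}\cup\mathrm{id}_{A_\eta}$ is an embedding of $A\cup A_\eta$. By (T), it carries (2) to $\pi\hat q\Vdash\pi\hat x\notin B_\eta$. This contradicts the choice of $(\eta,\pi)$.

*Step 2: there is a widely branching tree of evasive pairs.* Let $\mathcal D_0$ be the set of evasive pairs. Let $\mathcal D_{\alpha+1}$ consist of those $(n,\rho)\in\mathcal D_\alpha$ with the following property:

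> For every $X\subseteq T$ of size at most $\aleph_{n+1}$, there is $(n+1,\rho')\in\mathcal D_\alpha$ with $\rho'\supseteq\rho$ and $\rho'[R_{n+1}\setminus R_n]\cap X=\emptyset$.

Take intersections at limit stages. The sequence stabilizes at a set $\mathcal D_\infty$, and the sequence up to that stage belongs to $M_0$.

Suppose that $(n,\rho_n)\in\mathcal D_\alpha\setminus\mathcal D_{\alpha+1}$. Then $\alpha\in M_n$, and some $X\in M_n$ witnesses the removal. Since $|X|\le\aleph_{n+1}$, we have $X\subseteq M_n$. But $\rho_{n+1}[R_{n+1}\setminus R_n]$ misses $M_n$. Hence $(n+1,\rho_{n+1})\notin\mathcal D_\alpha$. By Step 1, this pair was removed at a stage strictly before $\alpha$.

So the removal of $(0,\rho_0)$ would produce an infinite decreasing sequence of ordinals. Therefore $(0,\rho_0)\in\mathcal D_\infty$.

*Step 3: some real is not covered.* Consider the tree of finite chains $\rho_0=\rho'_0\subseteq\dots\subseteq\rho'_n$ with every $(k,\rho'_k)\in\mathcal D_\infty$. To a chain with $n\ge1$ assign the countable set $\rho'_n[R_n\setminus R_{n-1}]$. By Step 2, Lemma 4.3 applies with $\lambda_n=\aleph_{n+1}$ and $\mathcal A=\{A_\eta:\eta\in I\}$. It gives an infinite chain $(\rho'_n)$ such that each $A_\eta$ meets only finitely many of the assigned sets.

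Because $L\subseteq M$, all nodes of $\hat A\setminus\bigcup_nR_n$ have countable labels. Also $|E|<\theta$. So $\bigcup_n\rho'_n$ extends to an embedding $\pi$ of $\hat A$ that sends these remaining nodes outside $E$.

For each $\eta\in I$ there is now an $n$ with $\pi[\hat A\setminus R_n]\cap A_\eta=\emptyset$. As $(n,\rho'_n)$ is evasive, $\pi\hat q\Vdash\pi\hat x\notin B_\eta$. Moreover $\pi\hat q\le p_0$, because $\pi\supseteq\rho_0$ and $D_{p_0}\subseteq A\cap M_0$. This contradicts the fact that $p_0$ forces the sets $B_\eta$ to cover $\mathcal N$. ∎

## References

[BM] W. R. Brian and A. W. Miller, *Partitions of $2^\omega$ and completely ultrametrizable spaces*, arXiv:1406.1405.

[B1] W. R. Brian, *Completely ultrametrizable spaces and continuous bijections*, Topology Proc. 45 (2015). Theorem numbers are as quoted in [BM].

[B2] W. Brian, *Covering versus partitioning with Polish spaces*, arXiv:2101.10088.

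[B3] W. Brian, *Partitioning the real line into Borel sets*, J. Symb. Log. 89 (2024), 549–568.

[B4] W. Brian, *The Borel partition spectrum at successors of singular cardinals*, arXiv:2210.11962.

[FS] V. Fischer and L. Schembecker, *Realizing arbitrarily large spectra of $\mathfrak a_{\mathrm T}$*, arXiv:2312.10006.

[Gi] M. Gitik, *The negation of the singular cardinal hypothesis from $o(\kappa)=\kappa^{++}$*, Ann. Pure Appl. Logic 43 (1989), 209–234.

[Ha] L. Harrington, *Long projective wellorderings*, Ann. Math. Logic 12 (1977).

[He] S. H. Hechler, *Short complete nested sequences in $\beta N\setminus N$ and small maximal almost-disjoint families*, General Topology Appl. 2 (1972).

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[Ma] M. Magidor, *On the singular cardinals problem II*, Ann. of Math. 106 (1977).

[Mi] A. W. Miller, *Covering $2^\omega$ with $\omega_1$ disjoint closed sets*, in *The Kleene Symposium*, North-Holland, 1980, 415–421.

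[SS] S. Shelah and O. Spinas, *MAD spectra*, J. Symb. Log. 80 (2015).

[St] A. H. Stone, *Non-separable Borel sets*, Rozprawy Mat. 28 (1962).
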